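# Momentum-resolved radio-frequency spectroscopy of a trapped spin-orbit coupled Fermi gas beyond the ideal atom-molecule mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive controlled expressions for the momentum-resolved radio-frequency spectrum of a harmonically trapped, Raman spin-orbit coupled Fermi gas at a broad Feshbach resonance. The energy, normalization and effective mass of the molecule are found in elementary functions, and the Lee-Yang theorem shows that its ground state is at rest. We obtain the trapped spectrum exactly through second order in the fugacity, for any scattering length and Raman coupling, together with the collisional shape of the atomic lines. For a gas that is dilute on the recoil scale, we determine the leading-order spectrum at any degeneracy, assuming that clusters of three or more atoms do not bind. If the lower band has two minima, the spectrum is an explicit transform of that of an ordinary resonant Fermi gas, and the ideal-mixture picture fails at leading order. If it has one minimum, an ideal mixture with modified parameters becomes asymptotically exact.

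## I. INTRODUCTION

Raman lasers can tie the hyperfine state of an atom to its motion. Such spin-orbit (SO) coupling has been produced in Fermi gases of $^{40}$K and $^6$Li [1,2] and combined with Feshbach resonances [3,4]. The resulting gas is strongly interacting and lacks Galilean invariance.

Momentum-resolved radio-frequency (rf) spectroscopy measures its occupied single-particle spectrum [5]. Hu *et al.* calculated the signal of one SO coupled molecule at rest [6]. Peng, Liu, Hu and Jiang treated the trapped cloud as an ideal mixture of atoms and molecules [7], noting that this is only qualitative for a broad resonance. Later calculations used pseudogap approximations to the many-body $T$ matrix [4,8], which have no small parameter. Contact relations constrain the high-frequency tail [9], and the trapped contact has recently been studied by Monte Carlo methods [10], but neither gives the line shape. Virial expansions of the spectrum exist without SO coupling [11,12]. Their extension to the SO coupled gas was left open in Ref. [4] and, to our knowledge, has not been carried out.

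In this work we replace the ideal mixture by two systematic expansions. The first, in the fugacity, holds for any ratio of the Fermi momentum $k_F$ to the recoil momentum $k_R$. It gives Eqs. (23)-(26). The second, in $k_F/k_R$, holds at any degeneracy, including the superfluid phase. It gives Eqs. (29) and (32)-(35), under a few-body assumption stated in Sec. IV C.

Both expansions use the two-body solution. For Raman coupling the bound state has mostly been studied numerically [7,13,14], whereas a closed form is known for pure Rashba coupling [15]. We give the closed forms (11)-(14) and prove the inequality (17).

Section II defines the model, and Sec. III solves the few-body problems. The spectra are derived in Sec. IV, and Sec. V summarizes the results and their limits.

## II. MODELS

### A. Hamiltonian

We set $\hbar=m=k_R=k_B=1$, so that the energy unit is $E_\lambda=\hbar^2k_R^2/m$. The volume is set to one, and $\sum_{\mathbf k}$ means $\int d^3k/(2\pi)^3$. After the usual gauge transformation [6,7], the uniform gas at zero Raman detuning is described by

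$$
\mathcal H=\sum_{\mathbf k}c_{\mathbf k}^\dagger H_{\mathbf k}c_{\mathbf k}+\frac1{U_0}\sum_{\mathbf Q}\phi^\dagger_{\mathbf Q}\phi_{\mathbf Q},\qquad
H_{\mathbf k}=\frac{k^2+1}{2}+k_x\sigma_z+h\sigma_x .\tag{1}
$$

Here $c_{\mathbf k}=(c_{\mathbf k\uparrow},c_{\mathbf k\downarrow})^T$, and $h=\Omega_R/2>0$ is half the Raman coupling. The pair operator is $\phi_{\mathbf Q}=U_0\sum_{\mathbf k}c_{\mathbf Q-\mathbf k\downarrow}c_{\mathbf k\uparrow}$. The scattering length $a_s$ enters through $1/U_0=1/(4\pi a_s)-\sum_{\mathbf k}k^{-2}$.

### B. Local density approximation

As in Ref. [7], the trap $V(\mathbf r)=\frac12\sum_i\omega_i^2r_i^2$ is included through the local chemical potential $\mu-V(\mathbf r)$. We write $\beta=1/T$, $z=e^{\beta\mu}$ and $\bar\omega=(\omega_x\omega_y\omega_z)^{1/3}$. For $N$ atoms the Fermi energy is $E_F=k_F^2/2=(3N)^{1/3}\bar\omega$. On integration over the cloud, a local term of order $z^n$ acquires the factor

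$$
\int d\mathbf r\,e^{-n\beta V}=\frac{V_T}{n^{3/2}},\qquad V_T=\left(\frac{2\pi T}{\bar\omega^2}\right)^{3/2}.\tag{2}
$$

## III. SINGLE- AND TWO-PARTICLE PROBLEMS

### A. Single-particle solution

Let $\xi_k=\sqrt{h^2+k_x^2}$ and $\mathbf n_{\mathbf k}=(h,0,k_x)/\xi_k$. The helicity branches $\alpha=\pm$ have energies and projectors

$$
E_{\mathbf k\alpha}=\frac{k^2+1}2+\alpha\xi_k,\qquad P_{\mathbf k\alpha}=\frac{1+\alpha\,\mathbf n_{\mathbf k}\cdot\boldsymbol\sigma}{2}.\tag{3}
$$

For $h<1$ the lower branch has two minima, or valleys, at $\mathbf k=\pm s\,\mathbf e_x$, where

$$
s=\sqrt{1-h^2}.
$$

Their energy is $E_{\min}=-h^2/2$, and the mass along $x$ is $1/s^2$. For $h>1$ there is one minimum, at $\mathbf k=0$, with $E_{\min}=1/2-h$ and mass $m^*=h/(h-1)$.

### B. Two-body bound state

At total momentum $\mathbf Q$ the interaction has rank one and acts on the singlet $|S\rangle$. Let $H_2$ be the free Hamiltonian of two atoms with momenta $\mathbf k_{1,2}=\mathbf Q/2\pm\mathbf k$. The exact $T$ matrix is

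$$
t(\mathbf Q,E)=\frac{4\pi}{1/a_s-F(E,\mathbf Q)},\qquad
F=4\pi\sum_{\mathbf k}\left[\langle S|\frac1{E-H_2}|S\rangle+\frac1{k^2}\right].\tag{4}
$$

Integration over the transverse momentum $\mathbf k_\perp$ leaves

$$
F=\int\frac{dk}{2\pi}\sum_{\alpha\alpha'}\frac{1-\alpha\alpha'\,\mathbf n_{\mathbf k_1}\!\cdot\mathbf n_{\mathbf k_2}}4\,
\ln\frac{E_{\mathbf k_1\alpha}+E_{\mathbf k_2\alpha'}+Q_\perp^2/4-E}{k^2},\tag{5}
$$

where now $\mathbf k_{1,2}=(Q_x/2\pm k)\mathbf e_x$. Alternatively, eliminating the triplet states gives [7]

$$
\langle S|\frac1{H_2-E}|S\rangle=\left[X-\frac{4k_x^2}{X}\,\frac{X^2-Q_x^2}{X^2-Q_x^2-4h^2}\right]^{-1},\tag{6}
$$

with $X=1-E+Q^2/4+k^2$.

Consider first $\mathbf Q=0$ and $E<2E_{\min}$. The integrals become elementary if the energy is parametrized by $\kappa$ as

$$
E=1-v^2,\qquad v^2=y+\frac{h^2}{y},\qquad y=1+\kappa^2,\tag{7}
$$

with $v>0$. The threshold $E=2E_{\min}$ corresponds to $\kappa_c=\sqrt{\max(0,h-1)}$, and $E$ decreases monotonically for $\kappa>\kappa_c$. Define

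$$
g=2y-v^2,\qquad B=y+\kappa v,\qquad D=v^2-h^2=(y-\kappa v)B .
$$

A prime will denote $-\partial/\partial E$. Then $v'=1/(2v)$ and $\kappa'=y/(2\kappa g)$.

The variables $E$ and $k_\perp^2$ enter Eq. (6) only through $k_\perp^2-E$. Differentiation therefore removes the transverse integral:

$$
F'=\frac1{2v}+4I_1,\qquad I_n=\int\frac{dk}{2\pi}\frac{k^2}{X^nR}.\tag{8}
$$

Here $X=v^2+k^2$ and

$$
R=X^2-4h^2-4k^2=X^2-4X+4D=(k^2-g)^2+4\kappa^2k^2 .
$$

The last form gives $I_0=1/(4\kappa)$ and $\int dk/(2\pi R)=1/(4\kappa g)$. The middle form gives $4D/(XR)=1/X+(4-X)/R$, from which $I_1=(y/\kappa-v)/(8D)$. It also gives the recursions

$$
4DI_2=\frac1{4v}+4I_1-I_0,\qquad 4DI_3=\frac1{16v^3}+4I_2-I_1 .
$$

The factor $y-\kappa v$ cancels at each step, and we find

$$
I_1=\frac1{8\kappa B},\qquad I_2=\frac{v+\kappa}{16\kappa vB^2},\qquad
I_3=\frac{2v^3+4\kappa v^2+3\kappa^2v+\kappa y}{64\kappa v^3B^3}.\tag{9}
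$$

Hence $F'=y(v+\kappa)/(2\kappa vB)$. To integrate this expression, introduce

$$
\ell=\ln\frac{\sqrt y\,(v+h)}{y+h\kappa},\qquad \ell'=-\frac{h(v+2\kappa)}{2\kappa vgB}.\tag{10}
$$

The derivative is most easily checked from the form $\ell=\operatorname{artanh}(h/v)-\operatorname{artanh}(h\kappa/y)$, valid for $D>0$, and extends by analyticity. Using $h^2=y(v^2-y)$, one obtains $\kappa'+h\ell'=F'$. Both $F-v$ and $\kappa+h\ell-v$ vanish as $E\to-\infty$, so $F(E,0)=\kappa+h\ell$.

The molecule at rest therefore has the energy (7), with $\kappa$ fixed by

$$
\frac1{a_s}=\kappa+h\ln\frac{\sqrt y\,(v+h)}{y+h\kappa},\qquad
Z=\frac{4\pi}{F'}=\frac{8\pi\kappa vB}{y(v+\kappa)}.\tag{11}
$$

Here $Z$ is the residue of $t$. It equals the inverse of the wavefunction normalization factor of Refs. [6,7].

Since $F'>0$, this bound state is unique, and it exists precisely when $1/a_s>1/a_c$, where

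$$
\frac1{a_c}=\begin{cases}h\operatorname{arsinh}h,& h\le1,\\[1mm]
\sqrt{h-1}+h\ln\dfrac{\sqrt2+\sqrt h}{1+\sqrt{h-1}},& h\ge1 .\end{cases}\tag{12}
$$

This is the resonance position obtained numerically in Refs. [7,14]. For large $h$ it approaches $\sqrt{2h}$, as expected for a singlet in a pure Zeeman field.

The effective mass $M_x=2\gamma$ follows in the same way. Expanding Eq. (6) gives

$$
F(E,\mathbf Q)=F(E-Q^2/4,0)+2h\,(\partial_h\mathcal J)_v\,Q_x^2+O(Q^4),
$$

where $\mathcal J=-4\pi\sum_{\mathbf k}k_x^2/[X^3(X^2-4h^2-4k_x^2)]$. This function satisfies $\mathcal J'=I_3$ and vanishes as $E\to-\infty$. The solution is

$$
32\,\mathcal J=j-\frac\ell h,\qquad j=\frac{v^2+\kappa v-1}{vB^2}.\tag{13}
$$

To verify it, insert

$$
\partial_\kappa j=\frac{4\kappa+3(1-\kappa^2)v-5\kappa v^2-2v^3}{vB^3},\qquad
\partial_vj=\frac{y+3\kappa v+(1-\kappa^2)v^2-\kappa v^3}{v^2B^3}
$$

into $\kappa'\partial_\kappa j+v'\partial_vj-\ell'/h$, which then equals $32I_3$.

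At fixed $v$ we have $\partial_h\kappa=-h/(\kappa g)$ and $\partial_h\ell=(v^2+\kappa v-y)/(\kappa gB)$. The factor $g$ cancels in $\partial_h\mathcal J$, and $1/\gamma=1+8h\,\partial_h\mathcal J/F'$ becomes

$$
\frac1\gamma=1-\frac Z{16\pi}\left[\frac{(y+1)v^3+\kappa(2y+1)v^2+y(y-3)v-2\kappa y}{\kappa vB^3}-\frac\ell h\right].\tag{14}
$$

The bracket vanishes as $h\to0$. For $h<1$ and $\kappa\to0$ we obtain $\gamma\to1/s^2$, the result for two barely bound atoms in opposite valleys.

### C. Molecules with nonzero center-of-mass momentum

The low-energy theory below requires that no other total momentum be resonant. Ref. [13] showed that $\mathbf Q=0$ is a stationary point of the molecular dispersion. That does not exclude a lower state elsewhere, for instance near $\mathbf Q=\pm2s\,\mathbf e_x$. We now exclude it.

Define the $2\times2$ heat kernel

$$
K(x,\tau)=\int\frac{dk}{2\pi}\,e^{ikx}\exp(-\tau H_{k\mathbf e_x}).
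$$

Write the resolvent in Eq. (4) as a Laplace transform and use $\langle S|K\otimes K|S\rangle=\det K$. The transverse integral gives $e^{-\tau Q_\perp^2/4}/(4\pi\tau)$, so for $E<2E_{\min}$

$$
F(E,\mathbf Q)-F(E,0)=\int_0^\infty\!\frac{d\tau}\tau e^{\tau E}\!\int\! dx\left[1-e^{-\tau Q_\perp^2/4}\cos Q_xx\right]\det K(x,\tau).\tag{15}
$$

The integrations can be interchanged because $H_2(\mathbf Q)-H_2(0)$ is bounded uniformly in $\mathbf k$. The determinant is even in $x$ because $K(-x,\tau)=\sigma_xK(x,\tau)\sigma_x$.

We claim that $\det K\ge0$. Apply the Trotter formula with $n$ slices to $e^{-\tau(k\sigma_z+h\sigma_x)}$, and then perform the Gaussian integral over $k$. This gives $K_{\sigma\sigma'}=\lim_{n\to\infty}c_n\,\sigma\sigma'e^{-x^2/2\tau}\,Y_{\sigma\sigma'}$ with $c_n>0$ and

$$
Y_{\sigma\sigma'}=\sum_{\substack{\sigma_i=\pm1\\ \sigma_1=\sigma,\ \sigma_n=\sigma'}}
\exp\left[J\sum_{i=1}^{n-1}\sigma_i\sigma_{i+1}+\frac{\tau M^2}{2n^2}-\frac{ixM}{n}\right].\tag{16}
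$$

Here $M=\sum_i\sigma_i$ and $e^{2J}=\coth(h\tau/n)>1$. Equation (16) describes an Ising ferromagnet in an imaginary field.

The Lee-Yang theorem [16] states that, for couplings $J_{ij}\ge0$,

$$
\sum_{\{\sigma_i\}}e^{\sum_{i<j}J_{ij}\sigma_i\sigma_j}\prod_i\zeta_i^{(1-\sigma_i)/2}\ne0\qquad\text{whenever all }|\zeta_i|<1 .
$$

Its combination with the Trotter formula is familiar from quantum spin systems [17]. Choose $\zeta_n=0$ and $\zeta_2=\dots=\zeta_{n-1}=\varrho e^{2ix/n}$ with $0<\varrho<1$. The polynomial is then linear in $\zeta_1$ and has no zero in $|\zeta_1|<1$. Its linear coefficient is therefore no larger in modulus than its constant term. Letting $\varrho\to1$ gives $|Y_{-+}|\le|Y_{++}|$.

Reversing all spins shows that $Y_{--}=Y_{++}^*$ and $Y_{+-}=Y_{-+}^*$. Thus $\det Y=|Y_{++}|^2-|Y_{-+}|^2\ge0$, which proves the claim.

The function $\det K$ is continuous, and its integral over $x$ is positive, being the integral of $\langle S|e^{-\tau H_2}|S\rangle$ over $k/2\pi$. Equation (15) now gives

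$$
F(E,\mathbf Q)>F(E,0)\qquad\text{for all }\mathbf Q\ne0,\ E\le2E_{\min},\tag{17}
$$

where the endpoint follows by monotone convergence.

Consequently the lowest molecule is at rest whenever $1/a_s>1/a_c$. For $1/a_s\le1/a_c$ no two-atom state of any momentum lies below $2E_{\min}$. At $a_s=a_c$ the amplitude $t(\mathbf Q,2E_{\min})$ diverges only at $\mathbf Q=0$. The $Q_x^2$ term of Eq. (15) also shows that $1/\gamma>0$.

## IV. RADIO-FREQUENCY SPECTROSCOPY

### A. Rf transition and Fermi's golden rule

The rf field transfers a spin-down atom of quasimomentum $\mathbf k$ to an empty, noninteracting third state with momentum $\mathbf k-\mathbf e_x$. We measure its frequency $\Omega$ from the bare hyperfine splitting. With thermal probabilities $W_i$, define

$$
\mathcal A_{\sigma\sigma'}(\mathbf k,\omega)=\sum_{i,f}W_i\,\langle f|c_{\mathbf k\sigma}|i\rangle\langle i|c^\dagger_{\mathbf k\sigma'}|f\rangle\,\delta(\omega-E_i+E_f).
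$$

The golden rule gives

$$
\Gamma(\mathbf k,\Omega)=\int d\mathbf r\,\mathcal A_{\downarrow\downarrow}(\mathbf k,\omega),\qquad \omega=\tfrac12(\mathbf k-\mathbf e_x)^2-\Omega ,\tag{18}
$$

normalized so that $\sum_{\mathbf k}\int d\Omega\,\Gamma=N/2$. In terms of the retarded Green function $G$,

$$
\mathcal A=-\frac1\pi\,\frac{\operatorname{Im}G}{z^{-1}e^{\beta\omega}+1}.\tag{19}
$$

Free atoms, with $G_0=(\omega+i0-H_{\mathbf k})^{-1}$, give lines at $\Omega_\alpha=-k_x-\alpha\xi_k$ with weights $w_\alpha=(1-\alpha k_x/\xi_k)/2$.

We also need the equation of motion

$$
[c_{\mathbf k},\mathcal H]=H_{\mathbf k}c_{\mathbf k}+\chi_{\mathbf k},\qquad
\chi_{\mathbf k\sigma}=\sum_{\mathbf p\sigma'}(i\sigma_y)_{\sigma\sigma'}c^\dagger_{\mathbf p\sigma'}\phi_{\mathbf k+\mathbf p}.
$$

Its matrix elements between eigenstates show that, away from the free lines,

$$
\mathcal A=G_0\,\mathcal S\,G_0 ,\tag{20}
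$$

where $\mathcal S$ is defined like $\mathcal A$ with $c$ replaced by $\chi$.

### B. Spectroscopy of a nondegenerate gas

#### 1. Expansion in the fugacity

We expand in $z$ at fixed $T$, $h$ and $a_s$, as Refs. [11,12] did without SO coupling. In an eigenstate $|i\rangle$ the Green function is

$$
G^{(i)}_{\sigma\sigma'}=\langle i|\,c_{\mathbf k\sigma}\frac1{\omega+E_i-\mathcal H}c^\dagger_{\mathbf k\sigma'}+c^\dagger_{\mathbf k\sigma'}\frac1{\omega-E_i+\mathcal H}c_{\mathbf k\sigma}\,|i\rangle .
$$

Without interactions this equals $G_0$ in every state. Through first order in $z$, only the vacuum and the one-atom states $|\mathbf p\alpha\rangle$ contribute. The interaction enters only through the two-atom resolvent in the first term, which is known exactly from Eq. (4).

Let $u_{\mathbf p\alpha}$ be the real helicity spinor. The required vertex is

$$
\langle0|U_0^{-1}\phi_{\mathbf k+\mathbf p}\,c^\dagger_{\mathbf k\sigma}|\mathbf p\alpha\rangle=(i\sigma_yu_{\mathbf p\alpha})_\sigma ,
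$$

which is the spinor of opposite helicity. Weighting each one-atom state by $ze^{-\beta E_{\mathbf p\alpha}}$, we obtain $G=G_0+zG_0\Sigma_1G_0+\cdots$ with

$$
\Sigma_1(\mathbf k,\omega)=\sum_{\mathbf p\alpha}e^{-\beta E_{\mathbf p\alpha}}\,P_{\mathbf p,-\alpha}\;t(\mathbf k+\mathbf p,\omega+E_{\mathbf p\alpha}+i0).\tag{21}
$$

Its imaginary part is governed by the pair spectral density

$$
\rho(\mathbf Q,E)=-\frac{\operatorname{Im}t}\pi=Z_{\mathbf Q}\,\delta(E-E^M_{\mathbf Q})+\frac{4|\operatorname{Im}F|}{|1/a_s-F|^2}.\tag{22}
$$

The first term is present when a molecule of momentum $\mathbf Q$ exists, with energy $E^M_{\mathbf Q}$ and residue $Z_{\mathbf Q}$. The second describes the scattering states.

Combining Eqs. (2), (18) and (19) gives

$$
\frac{\Gamma}{V_T}=\sum_\alpha w_\alpha\left[ze^{-\beta E_{\mathbf k\alpha}}-\frac{z^2e^{-2\beta E_{\mathbf k\alpha}}}{2^{3/2}}\right]\delta(\Omega-\Omega_\alpha)
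-\frac{z^2e^{-\beta\omega}}{2^{3/2}\pi}\operatorname{Im}[G_0\Sigma_1G_0]_{\downarrow\downarrow}+\cdots .\tag{23}
$$

The coefficients of $z$ and $z^2$ are exact, as distributions in $\Omega$.

The fugacity is fixed by $N=V_T(zb_1+2^{-1/2}z^2b_2+\cdots)$, with $b_1=\sum_{\mathbf k\alpha}e^{-\beta E_{\mathbf k\alpha}}$. For a rank-one interaction the total phase shift is $\delta_{\mathbf Q}(E)=-\arg[F(E+i0,\mathbf Q)-1/a_s]\in[0,\pi]$. The Beth-Uhlenbeck formula [18] then gives

$$
b_2=-\frac12\sum_{\mathbf k\alpha}e^{-2\beta E_{\mathbf k\alpha}}+\frac\beta\pi\sum_{\mathbf Q}\int dE\,e^{-\beta E}\,\delta_{\mathbf Q}(E).\tag{24}
$$

#### 2. The signal of pairs

Away from the atomic lines $G_0$ is real, and Eq. (23) is linear in $\rho$. The transverse integrals can then be reduced. At fixed $\Omega$, $G_0$ does not depend on $\mathbf k_\perp$, while $\rho$ depends on $\mathbf Q_\perp$ only through $E-Q_\perp^2/4$. The total transverse momentum contributes a factor $T/\pi$, and the relative one contributes $\int dE/4\pi$. The result is

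$$
\int\!\frac{d^2k_\perp}{(2\pi)^2}\Gamma=\frac{z^2V_TT}{2^{7/2}\pi^2}\sum_\alpha\int\!\frac{dp}{2\pi}\,[G_0P_{\mathbf p,-\alpha}G_0]_{\downarrow\downarrow}
\int_{\omega+E_{\mathbf p\alpha}}^\infty\!\!dE\,e^{-\beta E}\rho(\mathbf k+\mathbf p,E),\tag{25}
$$

where the right side, including $\omega$, is evaluated at $\mathbf k=k_x\mathbf e_x$ and $\mathbf p=p\,\mathbf e_x$.

The molecular signal used for the trapped gas in Ref. [7] amounts to keeping only the pole in Eq. (22) and evaluating its line shape at $\mathbf Q=0$. That approximation is unavailable for $1/a_s<1/a_c$, a range that includes the bare resonance. Equation (25) holds on both sides of $a_c$ and includes the thermal motion of the pairs.

#### 3. The atomic lines

The series (23) is not uniform within $O(z)$ of an atomic line. There we must use the Dyson form $G=(G_0^{-1}-z\Sigma_1)^{-1}$ and the leading Fermi factor $ze^{-\beta\omega}$. Expanding in $\Sigma_1$ and applying Eq. (2) term by term gives $\sum_{n\ge1}n^{-3/2}z^n(G_0\Sigma_1)^{n-1}G_0$. Therefore

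$$
\Gamma(\mathbf k,\Omega)\simeq-\frac{V_T}\pi\,e^{-\beta\omega}\operatorname{Im}\left[\operatorname{Li}_{3/2}(zG_0\Sigma_1)\,\Sigma_1^{-1}\right]_{\downarrow\downarrow},\tag{26}
$$

where the polylogarithm of the $2\times2$ matrix is analytically continued.

This continuation is unambiguous. For large $p$, both helicities in Eq. (21) probe the continuum, so $-\operatorname{Im}\Sigma_1$ is positive definite. It follows that $G_0\Sigma_1$ has no real eigenvalue for $\Omega\ne\Omega_\pm$, and the branch cut is never reached.

Equation (26) omits only higher-order corrections to the self-energy and the Fermi factor. It gives the leading behavior both on the atomic lines and between them. Near line $\alpha$ it reduces to

$$
\Gamma\simeq-\frac{V_T}{\pi}\,w_\alpha e^{-\beta E_{\mathbf k\alpha}}\operatorname{Im}\left[\frac1{\Sigma_\alpha}\operatorname{Li}_{3/2}\!\left(\frac{z\Sigma_\alpha}{\Omega_\alpha-\Omega}\right)\right],
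$$

with $\Sigma_\alpha=\operatorname{Tr}[P_{\mathbf k\alpha}\Sigma_1(\mathbf k,E_{\mathbf k\alpha})]$. This parameter-free profile has a width of order $z|\Sigma_\alpha|$. It is not Lorentzian: the dilute edge of the cloud leaves an integrable peak, proportional to $|\ln|\Omega-\Omega_\alpha||^{3/2}$, at the unshifted frequency.

### C. Spectroscopy of a dilute gas at arbitrary degeneracy

We now fix $h\ne1$ and let $k_F$ and $\sqrt T$ be at most of order $p_0\ll1$, with $T/E_F$ arbitrary. The scattering length is close to $a_c$. We call a state soft if it lies in the lower branch within $O(p_0)$ of a minimum, and hard otherwise.

The Fermi factors of hard states are exponentially small. A subdiagram made of hard lines is therefore a vacuum amplitude, and it acts on the soft atoms as a local vertex. For two atoms all such contributions are contained in $t$.

For larger clusters we make the assumption that underlies any universal theory of a resonant Fermi gas:

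**(U)** At $a_s=a_c$, no bound state of three or more atoms lies at or below threshold.

The remaining vertices then have their natural size in recoil units. For $h\to0$ and $h\to\infty$ the SO coupling drops out, and (U) reduces to the usual statement for equal-mass fermions. We have not proved (U) at intermediate $h$. The results of this subsection are the leading terms of the low-energy expansion under this assumption.

#### 1. Two minima

For $h<1$ the valleys can serve as a pseudospin, as they do for Raman-dressed bosons [19]. Write $\mathbf k=\pm s\mathbf e_x+\mathbf p$ and define $\tilde{\mathbf p}=(sp_x,p_y,p_z)$, and likewise $\tilde{\mathbf Q}$. Then $E_{\mathbf k-}=E_{\min}+\tilde p^2/2+O(p_0^3)$.

Let $\Delta=\tilde Q^2/4-(E-2E_{\min})$, which is of order $p_0^2$. The singular part of Eq. (5) comes from $\alpha=\alpha'=-$ near $k=\pm s$. Each of these two points has singlet weight $s^2/2$ and contributes

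$$
\frac{s^2}2\int\frac{dp}{2\pi}\ln\left(1+\frac{\Delta}{s^2p^2}\right)=\frac s2\sqrt\Delta .
$$

The regular part is even in $Q_x$, so it has no linear term. Hence

$$
F(E,\mathbf Q)=\frac1{a_c}+s\sqrt\Delta+O(p_0^2),
$$

in agreement with Eq. (11) at $\mathbf Q=0$.

Two atoms in opposite valleys scatter with amplitude $\operatorname{Tr}[P_{s\mathbf e_x,-}P_{-s\mathbf e_x,+}]\,t=s^2t$. To leading order this is

$$
s^2t=s\,\frac{4\pi}{1/\tilde a-\sqrt\Delta},\qquad
\frac1{\tilde a}=\frac{1/a_s-h\operatorname{arsinh}h}{\sqrt{1-h^2}} .\tag{27}
$$

We take $1/|\tilde a|\lesssim p_0$. Conservation of quasimomentum keeps the two valley populations separately fixed in soft processes. The effective Hamiltonian is thus

$$
\int d\mathbf r\left[\sum_{\eta=\pm}\psi_\eta^\dagger\left(E_{\min}-\frac{s^2\partial_x^2+\nabla_\perp^2}2+V\right)\psi_\eta
+s\tilde U\,\psi_+^\dagger\psi_-^\dagger\psi_-\psi_+\right],\tag{28}
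$$

where $\tilde U$ is the ordinary contact coupling for scattering length $\tilde a$. Its ladder sum reproduces Eq. (27), because each loop carries the Jacobian $d^3p=d^3\tilde p/s$.

The omitted terms are of three kinds.

1. The cubic dispersion, the momentum dependence of the spinors and the regular part of $F$ each give relative corrections $O(p_0)$.
2. For two atoms in the same valley, $t$ is finite by Eq. (17), and each vertex vanishes linearly in the relative momentum. This amplitude is $O(p_0^2)$, compared with $O(1/p_0)$ in Eq. (27).
3. Vertices with three or more atoms are irrelevant at the unitary fixed point. The lowest three-fermion operator has dimension $4.273$ [20], so its effect scales as $p_0^{2\times4.273-5}\approx p_0^{3.5}$.

Now substitute $x=s\tilde x$ and $\psi_\eta=\tilde\psi_\eta/\sqrt s$. Equation (28) becomes the Hamiltonian of a balanced zero-range Fermi gas without SO coupling. That gas has the same $N$ and $T$, scattering length $\tilde a$, and trap frequencies $(s\omega_x,\omega_y,\omega_z)$. Let $\tilde\Gamma(\tilde{\mathbf p},\tilde\Omega)$ be its momentum-resolved rf spectrum.

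On soft states $c_{\mathbf k\downarrow}=\sqrt{w_-}\,\psi_{\pm}(\mathbf p)$. The trap integral contributes $d\mathbf r=s\,d\tilde{\mathbf r}$. The rf detuning of the auxiliary gas is $\tilde\Omega=E_{\mathbf k-}-\omega=\Omega-\Omega_-(k_x)$. Near the two valleys we therefore obtain

$$
\Gamma(\mathbf k,\Omega)=\frac{s(1\pm s)}2\;\tilde\Gamma\!\left(s(k_x\mp s),\,k_y,\,k_z;\ \Omega+k_x-\sqrt{h^2+k_x^2}\right).\tag{29}
$$

Corrections are of relative order $p_0$ for spectra resolved on the scales $p_0$ in momentum and $p_0^2$ in detuning. Equation (29) follows from an equivalence of Hamiltonians, so it holds in both the normal and the superfluid phase. It expresses the SO coupled spectrum through the kind of spectrum measured in Ref. [5], with no adjustable parameter.

As a check, insert Eq. (27) into Eq. (21). Only partners in the opposite valley contribute, and the factor $s$ cancels the Jacobian. The result is the first-order self-energy of the ordinary gas. Through order $z^2$, Eq. (29) therefore holds without assumption (U).

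Equation (29) has two immediate consequences. First, the gas at $a_s=a_c$ is the unitary Fermi gas with Fermi energy $s^{1/3}E_F$. Its critical temperature is $s^{1/3}$ times that of the ordinary unitary gas in the original trap. In the degenerate regime its lines are shifted by amounts of order $E_F$, which an ideal mixture misses entirely.

Second, the slope $d\Omega_-/dk_x=-(1\mp s)$ spreads each valley over a frequency range $O(p_0)$. This is much larger than the intrinsic scale $p_0^2$. Integrating Eq. (29) over momentum gives, to leading order,

$$
\sum_{\mathbf k}\Gamma=\sum_\pm\frac{s(1\pm s)}{2(1\mp s)}\;\tilde n\!\left(\frac{s\,(\Omega-1\pm s)}{1\mp s}\right).\tag{30}
$$

Here $\tilde n(\tilde p_x)$ is the one-dimensional momentum distribution of one spin component of the auxiliary gas, normalized to $N/2$. In this regime the integrated spectrum has one peak per valley. These two peaks should not be read as an atomic and a molecular peak.

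#### 2. One minimum

For $h>1$ all soft atoms occupy one valley and interact in the effective $p$-wave channel identified in Ref. [3]. The singlet weight in Eq. (5) vanishes quadratically at the minimum, so the singular part of $F$ is only $O(p_0^3)$. Expanding the regular part gives

$$
t=\frac{Z_c}{E-2E_{\min}-\nu-Q_x^2/4\gamma_c-Q_\perp^2/4+O(p_0^3)},\qquad
\nu=\frac{Z_c}{4\pi}\left(\frac1{a_c}-\frac1{a_s}\right).\tag{31}
$$

The constants $Z_c$ and $\gamma_c$ are given by Eqs. (11) and (14) at $\kappa=\sqrt{h-1}$, $y=h$ and $v=\sqrt{2h}$. Both are finite and positive. We take $|\nu|\lesssim p_0^2$.

Equation (31) is the propagator of a boson whose width is at most $O(p_0^3)$, even for $\nu>0$. The boson converts into two atoms with amplitude $\sqrt{Z_c}\,(k_{1x}-k_{2x})/2h=O(p_0)$. At density $O(p_0^3)$ this coupling produces energies of at most $O(p_0^{5/2})$. Local atom-molecule and molecule-molecule vertices produce energies $O(p_0^3)$. Both are small compared with $p_0^2$, as at a narrow $p$-wave resonance [21].

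The gas is therefore asymptotically an ideal mixture, although the underlying resonance is broad. With $\tilde z=ze^{-\beta E_{\min}}$, its number equation is

$$
N=-\sqrt{m^*}\,\frac{T^3}{\bar\omega^3}\operatorname{Li}_3(-\tilde z)+2N_M,\qquad
N_M=\sqrt{\gamma_c}\,\frac{T^3}{\bar\omega^3}\operatorname{Li}_3(\tilde z^2e^{-\beta\nu})+N_M^{(0)} .\tag{32}
$$

The condensate number $N_M^{(0)}$ is nonzero only when $\tilde z^2=e^{\beta\nu}$. Unlike the number equation of Ref. [7], Eq. (32) contains a single atomic branch with its band mass, and the detuning $\nu$ replaces the bare molecular energy $-1/a_s^2$.

Up to structure on scales much smaller than $p_0^2$, the atomic signal is

$$
\Gamma_A=-V_T\,w_-\operatorname{Li}_{3/2}\!\left(-ze^{-\beta E_{\mathbf k-}}\right)\delta(\Omega-\Omega_-).\tag{33}
$$

#### 3. The total spectrum

It remains to treat hard $\mathbf k$. We use Eq. (20) and the short-distance factorization familiar from Tan's relations [22,23]. The leading contribution to $\chi_{\mathbf k}$ has $|\mathbf k+\mathbf p|\lesssim p_0$. Other pair momenta require either a third atom nearby or a nonresonant pair in one valley, and are suppressed by the power counting above.

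The operator $\phi$ then removes the energy $2E_{\min}+O(p_0^2)$. The operator $c^\dagger_{\mathbf p}$ creates a freely propagating atom in an empty state with $\mathbf p\simeq-\mathbf k$. On the recoil scale this gives

$$
\Gamma_{\rm pair}=\mathcal C\sum_\alpha\left[G_0P_{-\mathbf k,-\alpha}G_0\right]_{\downarrow\downarrow}\delta(\omega+E_{\mathbf k\alpha}-2E_{\min}),\tag{34}
$$

where $\mathcal C=\int d\mathbf r\,\langle\phi^\dagger\phi\rangle$ is the contact.

By the Hellmann-Feynman theorem, $\mathcal C=-4\pi\,\partial\mathcal F/\partial(1/a_s)$, with $\mathcal F$ the free energy. To leading order $\mathcal F$ depends on $a_s$ only through $\tilde a$ or $\nu$. Hence

$$
\mathcal C=\begin{cases}\tilde{\mathcal C}/\sqrt{1-h^2},&h<1,\\ Z_cN_M,&h>1,\end{cases}\tag{35}
$$

where $\tilde{\mathcal C}$ is the contact of the auxiliary gas.

For $h<1$, the $\alpha=-$ line of Eq. (34) has weight $\mathcal Cs^2w_-/\tilde p^4$ as $\mathbf k$ approaches a valley. The large-$\tilde p$ tail of Eq. (29) has weight $sw_-\tilde{\mathcal C}/\tilde p^4$. The two agree by Eq. (35).

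The full leading-order spectrum thus consists of Eqs. (29) and (34) for $h<1$, and of Eqs. (33) and (34) for $h>1$. At recoil-scale momenta, the pair-breaking lines carry a fraction $O(p_0)$ of the signal in the first case. In the second they carry the whole molecular fraction.

## V. CONCLUSIONS

We have derived controlled results for the momentum-resolved rf spectrum of a trapped SO coupled Fermi gas at a broad Feshbach resonance.

The two-body formulas (11)-(14) and the inequality (17) are exact for the zero-range model. Within the local density approximation, Eqs. (23)-(25) give the exact first two orders of the fugacity series at any scattering length, and Eq. (26) resums its leading singularities into a line shape. We have not addressed the convergence of that series.

In the dilute limit, and under assumption (U), the spectrum is determined at any degeneracy. For $h<E_\lambda$ it is that of an ordinary resonant gas, with unitarity at

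$$
\frac1{k_Ra_s}=\frac h{E_\lambda}\operatorname{arsinh}\frac h{E_\lambda}.
$$

For $h>E_\lambda$ it is that of an ideal mixture whose parameters are all known in closed form.

A degenerate gas with $k_F\sim k_R$ lies outside both expansions, as does a degenerate gas at $h=E_\lambda$. We have also neglected final-state interactions, which are weak for $^{40}$K but can be important for $^6$Li [4].
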